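\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\newcommand{\op}{\mathrm{op}}
\newcommand{\modu}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The $K'$-Theory Sequence in Finite Cohen-Macaulay Type]{A Short Proof of the $K'$-Theory Sequence for a Ring of Finite Cohen-Macaulay Type}
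\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Navkal's long exact sequence, which relates the $K'$-groups of a Henselian local ring of finite Cohen-Macaulay type to those of its Auslander algebra. The finiteness needed for d\'evissage comes from one exact sequence of Ext groups and Nakayama's lemma. We use no canonical module, no theorem on isolated singularities, and no existence theorem for Auslander-Reiten sequences.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a presentation of the Grothendieck group due to Auslander and Reiten \cite{AR86}; the version for Henselian rings is in \cite[13.7]{Yos90}.

\begin{thm}\label{AR}
Let $R$ be a Henselian Cohen-Macaulay local ring of finite Cohen-Macaulay type, and let $I$ be the set of isomorphism classes of its indecomposable maximal Cohen-Macaulay modules. The natural map $\ZZ^I\to K_0'(R)$ is onto. Its kernel is generated by the elements $[N]-[E]+[M]$, where $0\to N\to E\to M\to 0$ runs over the Auslander-Reiten sequences.
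\end{thm}

Navkal showed that this presentation is the tail of a long exact sequence \cite[Theorem 1.2]{Nav13}. We reprove his theorem, and obtain Theorem \ref{AR} along with it.

\begin{thm}\label{main}
With $R$ and $I$ as above, put
\[
I_0=I\setminus\{[R]\},\quad
\Lambda=\End_R\Big(\bigoplus_{M\in I}M\Big)^{\op},\quad
\kappa_M=(\End_RM/\rad\End_RM)^{\op}.
\]
There is a long exact sequence
\begin{equation}\label{sequence}
\cdots\to\bigoplus_{M\in I_0}K_i(\kappa_M)\to K_i'(\Lambda)\to K_i'(R)\to\bigoplus_{M\in I_0}K_{i-1}(\kappa_M)\to\cdots.
\end{equation}
Its last terms $\bigoplus K_0(\kappa_M)\to K_0'(\Lambda)\to K_0'(R)\to 0$ are identified with the presentation $\ZZ^{I_0}\to\ZZ^I\to K_0'(R)\to0$ of Theorem \ref{AR}.
\end{thm}

As in \cite{Nav13}, the sequence comes from Quillen's localization and d\'evissage theorems. The simplification is in the algebra needed to apply them. The proof in \cite{Nav13} works in functor categories and quotes Auslander-Buchweitz approximation and the existence theorem for Auslander-Reiten sequences. It also assumes that $R$ has a canonical module and is an isolated singularity. These two conditions are also in force in the related work of Holm \cite{Hol15} and Flores \cite{Flo15} on $K_1'$. The second is automatic, but that is itself a theorem, due to Auslander \cite{Aus86} for complete rings and to Huneke and Leuschke \cite{HL02} in general. None of these results or conditions is used below.

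The essential point is that $\Ext^1$ between maximal Cohen-Macaulay modules has finite length. Huneke and Leuschke prove this by applying the pigeonhole principle to the middle terms of the extensions $r^n\chi$, and then invoking Miyata's splitting theorem \cite{Miy67}. In Proposition \ref{finite} we keep their idea of multiplying an extension class by an element of the maximal ideal. However, we look at a single middle term and never compare isomorphism classes, so Nakayama's lemma is enough. A different approach to Theorem \ref{AR}, through a classification of exact structures and a duality given by $\Ext^2$, is due to Enomoto \cite{Eno18}.

The other steps are standard, and we include their proofs. Section \ref{prelim} describes the projective and the simple $\Lambda$-modules. In Section \ref{les} we construct (\ref{sequence}), and in Section \ref{matrix} we identify its last terms.

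\section{Preliminaries}\label{prelim}

Throughout, $R$ is as in Theorem \ref{main}, with maximal ideal $\fm$ and dimension $d$. Modules are finitely generated left modules unless we say otherwise. For a Noetherian ring $A$ we write $K_i(A)=K_i(\proj(A))$ and $K_i'(A)=K_i(\modu(A))$. Let $\cC\subset\modu(R)$ be the full subcategory of maximal Cohen-Macaulay modules, that is, of modules of depth at least $d$, where $\depth0=\infty$. We regard $I$ as a set of representatives containing $R$, and put $L=\bigoplus_{M\in I}M$.

We need two facts from commutative algebra.
\begin{itemize}
\item[1.] Since $R$ is Henselian, every indecomposable $R$-module has a local endomorphism ring. Hence decompositions into indecomposables are unique \cite[Theorem 1.8]{LW12}.
\item[2.] (Depth lemma, \cite[1.2.9]{BH93}.) If $0\to X'\to X\to X''\to0$ is exact, then
\begin{align*}
\depth X&\ge\min(\depth X',\depth X''),\\
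\depth X'&\ge\min(\depth X,\depth X''+1).
\end{align*}
\end{itemize}
Thus $\cC$ is closed under extensions and under kernels of surjections. Its objects are exactly the summands of the modules $L^s$.

\begin{defn}
Let $M\in\cC$ be indecomposable. A map $f:E\to M$ in $\cC$ is \emph{right almost split} if the maps $X\to M$ in $\cC$ that factor through $f$ are exactly those that are not split epimorphisms. An exact sequence $0\to N\to E\xrightarrow{f}M\to0$ in $\cC$ is an \emph{Auslander-Reiten sequence} if $N$ and $M$ are indecomposable and $f$ is right almost split.
\end{defn}

The ring $\Lambda=\End_R(L)^{\op}$ is a finite $R$-algebra, so it is Noetherian. Consider the left exact functor
\[
H=\Hom_R(L,-):\modu(R)\to\modu(\Lambda).
\]
The map $\Hom_R(X,Y)\to\Hom_\Lambda(HX,HY)$ is bijective for $X=L$, and therefore for all $X\in\cC$. Since $HL=\Lambda$ and idempotents split in $\cC$, the functor $H$ restricts to an equivalence $\cC\simeq\proj(\Lambda)$.

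\begin{lem}\label{simples}
For $M\in I$, the module $HM$ has a unique maximal submodule $J_M$. Put $S_M=HM/J_M$.
\begin{itemize}
\item[1.] A map $f:E\to M$ in $\cC$ is right almost split if and only if $\im Hf=J_M$.
\item[2.] We have $\Hom_\Lambda(HM',S_M)=0$ for $M'\in I\setminus\{M\}$, and $\End_\Lambda(S_M)^{\op}\cong\kappa_M$. Every simple $\Lambda$-module is isomorphic to exactly one $S_M$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J_M$ be the set of maps $L\to M$ that are not split epimorphisms. It is a submodule because $\End_RM$ is local. It is proper, and every element outside it generates $HM$, so it contains every proper submodule.

Let $g:X\to M$ be a map in $\cC$. By the equivalence $\cC\simeq\proj(\Lambda)$, the map $g$ fails to be a split epimorphism exactly when $\im Hg\subset J_M$, and it factors through $f$ exactly when $\im Hg\subset\im Hf$. This gives 1; for the ``only if'' part, take $X=L$.

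Any map $HM'\to S_M$ lifts to $Hg$ for some $g:M'\to M$, and it is nonzero exactly when $g$ is an isomorphism. So $\Hom_\Lambda(HM',S_M)=0$ for $M'\ne M$, and the natural ring map $\End_RM\to\End_\Lambda S_M$ is onto with kernel $\rad\End_RM$. In particular the $S_M$ are pairwise nonisomorphic. Finally, a simple module is a quotient of $\Lambda=\bigoplus HM$, and hence of some $HM$.
\end{proof}

\section{The Long Exact Sequence}\label{les}

We begin with the finiteness statement.

\begin{prop}\label{finite}
The $R$-module $A=\Ext^1_R(L,L)$ has finite length.
\end{prop}

\begin{proof}
It suffices to show that each $r\in\fm$ acts nilpotently on $A$. The kernels of the powers of $r$ on $A$ stabilize, so we can choose $n$ such that $r$ acts injectively on $r^nA$. For every $X\in\cC$, the module $\Ext^1_R(X,L)$ is a summand of some $A^s$. Hence $r$ also acts injectively on $r^n\Ext^1_R(X,L)$.

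Let $\chi\in r^nA$, and represent $r\chi$ by an extension
\[
0\to L\to X\xrightarrow{\ p\ }L\to0.
\]
Then $X\in\cC$, and applying $\Hom_R(-,L)$ gives an exact sequence
\[
\End_RL\xrightarrow{\ \delta\ }A\xrightarrow{\ p^*\ }\Ext^1_R(X,L),
\qquad \delta(\varphi)=\varphi_*(r\chi).
\]
We have $r\,p^*\chi=p^*\delta(1)=0$ and $p^*\chi\in r^n\Ext^1_R(X,L)$, so $p^*\chi=0$. Therefore $\chi=\delta(\varphi)=r\,\varphi_*\chi$ for some $\varphi$. Since $\varphi_*$ is $R$-linear, this element lies in $r^{n+1}A$. Thus $r^nA=r^{n+1}A$, and $r^nA=0$ by Nakayama's lemma.
\end{proof}

View $L$ as a right $\Lambda$-module. The functor $H$ then has the left adjoint
\[
e=L\otimes_\Lambda-:\modu(\Lambda)\to\modu(R).
\]
Let $\varepsilon\in\Lambda$ be the projection of $L$ onto its summand $R$. Then $\varepsilon\Lambda\cong\Hom_R(R,L)\cong L$ and $\Lambda\varepsilon\cong HR$, so
\[
eF\cong\varepsilon F\cong\Hom_\Lambda(HR,F).
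\]
In particular $e$ is exact. The counit $eHX\to X$ is the evaluation map $\Hom_R(R,X)\to X$, so it is an isomorphism. Let $\cB\subset\modu(\Lambda)$ be the Serre subcategory of modules $F$ with $eF=0$. The next lemma is a case of \cite[III.2, Proposition 5]{Gab62}.

\begin{lem}\label{quotient}
The functor $e$ induces an equivalence $\modu(\Lambda)/\cB\simeq\modu(R)$.
\end{lem}

\begin{proof}
Let $\eta:F\to HeF$ be the unit. Since the counit is invertible, so is $e\eta$. Hence the kernel and cokernel of $\eta$ lie in $\cB$, and $\eta$ becomes invertible in the quotient. So $H$, followed by the quotient functor, is a quasi-inverse.
\end{proof}

\begin{lem}\label{kernel}
Every $F\in\cB$ has finite length. The simple objects of $\cB$ are the $S_M$ with $M\in I_0$.
\end{lem}

\begin{proof}
Choose a projective presentation $HE\xrightarrow{Hf}HY\to F\to0$ with $f:E\to Y$ in $\cC$. Applying $e$ shows that $f$ is onto, so $N=\ker f$ lies in $\cC$. The exact sequence $HE\to HY\to\Ext^1_R(L,N)$ embeds $F$ in $\Ext^1_R(L,N)$, which is a summand of some $A^s$. By Proposition \ref{finite}, $F$ has finite length over $R$, and hence over $\Lambda$. The second claim follows from Lemma \ref{simples}, because $eS_M\cong\Hom_\Lambda(HR,S_M)$ vanishes exactly when $M\neq R$.
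\end{proof}

We now recall Quillen's localization and d\'evissage theorems.

\begin{thm}[{\cite[\S5, Theorem 5, and Corollary 1 to Theorem 4]{Qui73}}]\label{quillen}
Let $\cA$ be an essentially small abelian category and $\cB$ a Serre subcategory.
\begin{itemize}
\item[1.] The inclusion and quotient functors give a long exact sequence
\[
\cdots\to K_i(\cB)\to K_i(\cA)\to K_i(\cA/\cB)\to K_{i-1}(\cB)\to\cdots
\]
ending in $K_0(\cA)\to K_0(\cA/\cB)\to0$.
\item[2.] Suppose every object of $\cB$ has finite length. Let $S_j$ represent the isomorphism classes of its simple objects, and put $D_j=\End(S_j)^{\op}$. The functors $\proj(D_j)\to\cB$ sending $D_j$ to $S_j$ induce isomorphisms $\bigoplus_jK_i(D_j)\cong K_i(\cB)$.
\end{itemize}
\end{thm}

Take $\cA=\modu(\Lambda)$. Lemma \ref{quotient} gives $K_i(\cA/\cB)\cong K_i'(R)$, and Lemmas \ref{kernel} and \ref{simples} give $K_i(\cB)\cong\bigoplus_{M\in I_0}K_i(\kappa_M)$. So the sequence of Theorem \ref{quillen} is (\ref{sequence}). In degree zero, the generator of $K_0(\kappa_M)=\ZZ$ maps to $[S_M]\in K_0'(\Lambda)$, and $[F]\in K_0'(\Lambda)$ maps to $[eF]\in K_0'(R)$.

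\section{The Auslander-Reiten Matrix}\label{matrix}

It remains to find a basis of $K_0'(\Lambda)$ and to express the classes $[S_M]$ in it. The bound on projective dimension in the next proof is well known; see \cite{Leu07}.

\begin{prop}\label{basis}
The classes $[HM]$, for $M\in I$, form a basis of $K_0'(\Lambda)$.
\end{prop}

\begin{proof}
Let $F$ be a $\Lambda$-module, with projective resolution $\cdots\to HX_1\to HX_0\to F\to0$, where the $X_i$ lie in $\cC$. Applying $e$ gives an exact sequence $\cdots\to X_1\to X_0\to eF\to0$. Put $n=\max(2,d)$ and $Z=\ker(X_{n-1}\to X_{n-2})$. By the depth lemma $Z\in\cC$, so $\ker(HX_{n-1}\to HX_{n-2})=HZ$ is projective. Thus $F$ has projective dimension at most $n$.

For a Noetherian ring of finite global dimension, the natural map $K_0\to K_0'$ is an isomorphism \cite[\S4, Corollary 2 to Theorem 3]{Qui73}. Finally, $K_0(\Lambda)$ is free on the classes $[HM]$, because $\proj(\Lambda)\simeq\cC$ and decompositions in $\cC$ are unique.
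\end{proof}

The relation between almost split sequences and resolutions of simple modules goes back to Auslander and Reiten; compare \cite[Chapter 4]{Yos90}. In finite type it also gives existence.

\begin{prop}\label{relations}
Each $M\in I_0$ is the last term of an Auslander-Reiten sequence $0\to N\to E\xrightarrow{f}M\to0$. For every such sequence,
\begin{equation}\label{class}
[S_M]=[HN]-[HE]+[HM]\quad\text{in }K_0'(\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Since $J_M$ is finitely generated, there is a map $f':E'\to M$ in $\cC$ with $\im Hf'=J_M$. It is right almost split by Lemma \ref{simples}, and it is onto because $eS_M=0$. So it defines a nonzero class in $\Ext^1_R(M,N')$, where $N'=\ker f'\in\cC$. Decompose $N'$ into indecomposables. For some summand $N$, the pushout along the projection $N'\to N$ is a nonsplit sequence $0\to N\to E\xrightarrow{f}M\to0$ in $\cC$. As $f'$ factors through $f$, the map $f$ is again right almost split. This proves existence.

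For any Auslander-Reiten sequence ending in $M$, Lemma \ref{simples} shows that
\[
0\to HN\to HE\to HM\to S_M\to0
\]
is exact, which gives (\ref{class}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{AR} and \ref{main}]
The sequence (\ref{sequence}) was constructed in Section \ref{les}. By Proposition \ref{basis}, the assignment $[M]\mapsto[HM]$ identifies $\ZZ^I$ with $K_0'(\Lambda)$. Since $eHM\cong M$, the map $K_0'(\Lambda)\to K_0'(R)$ becomes the natural map $\ZZ^I\to K_0'(R)$. By (\ref{class}), the preceding map $\ZZ^{I_0}\to\ZZ^I$ sends the generator indexed by $M$ to $[N]-[E]+[M]$, for any Auslander-Reiten sequence ending in $M$. No such sequence ends in $R$, because $R$ is projective. Thus (\ref{sequence}) ends in the presentation of Theorem \ref{AR}.
\end{proof}

\begin{rem}
In \cite{Nav13}, an Auslander-Reiten sequence is defined by requiring the right almost split map $f$ to be \emph{minimal}: every $g\in\End_RE$ with $fg=f$ is invertible. The sequences constructed above have this property. Indeed, such a $g$ restricts to some $\varphi\in\End_RN$ with $\varphi_*\chi=\chi$, where $\chi\ne0$ is the class of the sequence. So $1-\varphi$ is not invertible. As $\End_RN$ is local, $\varphi$ is invertible, and hence so is $g$. The proof of (\ref{class}) uses only that $f$ is right almost split, so the two definitions give the same relations.
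\end{rem}

\end{document}
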